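\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Var}{\operatorname{Var}}

\title{Gaussian and Poisson limit laws for the induced-$P_4$-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the induced-$P_4$-free process, the pairs of an $n$-element set are offered in random order, and each is kept unless it creates an induced path on four vertices. Lou, Song and Yan described the terminal graph up to $o(n)$ vertices. We determine its whole distribution up to a total variation error $O(n^{-1/2}\log^2n)$. The exceptional components have bounded total size, their number is asymptotically Poisson with mean $0.95\ldots$, and they cannot be dispensed with. We also prove a central limit theorem, with explicit variance, for additive graph parameters, and a Poisson law for the largest components. Finally, the chromatic number is concentrated on two values asymptotic to $2\sqrt{\log n/\log\log n}$.
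\end{abstract}

\section{Introduction}\label{sec:intro}

The random graph process of Erd\H{o}s and R\'enyi \cite{ER} inserts the $N=\binom n2$ edges of $K_n$ in a uniformly random order. A constrained version skips every edge that would destroy a given property. For decreasing properties, such as bounded degree or $H$-freeness, there is an extensive theory \cite{RW,ESW,Bohman,BK}, much of it based on the differential equation method \cite{Wormald}. Few non-monotone constraints have been analyzed; one is the K\H{o}nig property \cite{KKMS}.

Lou, Song and Yan \cite{LSY} recently introduced the \emph{induced-$P_4$-free process}. It starts from the empty graph on $n$ vertices and offers each pair once, in uniformly random order. A pair is accepted as an edge if the resulting graph has no induced path on four vertices, and is rejected otherwise. Let $G_N$ be the terminal graph. The main theorem of \cite{LSY} states that, for each fixed $\ell$, the graph $G_N$ has $\rho_\ell n+o_{\Pr}(n)$ components that arise from a star with $\ell$ leaves by running the same process on the leaves. Here the $\rho_\ell$ are explicit constants. The remaining, exceptional, components satisfy $\sum_C|C|^q=o_{\Pr}(n)$ for every fixed $q$, and the proof saves any fixed power of $\log n$ in this bound. We know of no other work on this process.

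These error terms are too large to detect fluctuations, extreme components, or the nature of the exceptional components. We sharpen the theorem in each of these respects. The bound $o_{\Pr}(n)$ for the exceptional components becomes $O_{\Pr}(1)$, with an explicit limit law. The error in the component counts is shown to be Gaussian of order $\sqrt n$. The restriction to fixed $\ell$ is removed, up to and including the largest component.

The obstacle is that an edge added inside a component changes the way in which that component grows. In \cite{LSY} the process is compared with a simpler one, the \emph{I-skeleton}, and every component that might be affected is discarded. We compare the two processes by a likelihood ratio instead, and discard nothing. With high probability (w.h.p.), the only internal edges that affect growth are those closing a three-vertex component into a triangle, and their effect cannot be detected from the evolution of the vertex sets. One effect does survive: a vertex may be rejected by a leaf of a star and later join that same star. This happens a Poisson number of times.

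We take from \cite{LSY} the I-skeleton, the structural facts in Lemma~\ref{lem:structure}, the functions $y_\ell$ below with their time parameter, and the idea of completing the stars independently. Gaussian corrections to differential equation limits go back to Kurtz \cite{Kurtz}, and Seierstad \cite{Seierstad} obtained them for random graph processes, including at a stopping time. Our martingale argument is of this kind. Two-point concentration of maxima of Poisson-like variables is a classical phenomenon \cite{Anderson}.

Section~\ref{sec:results} states the results and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:skeleton} treats the I-skeleton, and Section~\ref{sec:transfer} compares it with the original process. The theorems are proved in Section~\ref{sec:terminal}.

\section{Main results}\label{sec:results}

Terminal graphs are considered up to isomorphism, and $|C|$ is the number of vertices of $C$. As in \cite{LSY}, let $\mathcal G_\ell$ be the terminal graph of the process on $\ell$ vertices, and let $\mathcal H_\ell=K_1\vee\mathcal G_\ell$ be obtained from it by adding a vertex adjacent to all others. For $\ell\ge3$, define $\mathcal G_\ell^-$ and $\mathcal H_\ell^-=K_1\vee\mathcal G_\ell^-$ in the same way, except that one fixed pair is never offered.

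Put $r_0=1/2$, $r_1=2$ and $r_\ell=1$ for $\ell\ge2$. Define
\[
y_0(u)=\frac{2-u^2}{2}e^{-u},\quad
y_1(u)=\frac{u(2-u)}4e^{-u},\quad
y_\ell(u)=e^{-u}\Bigl(\frac{u^\ell}{\ell!}-\frac{u^{\ell+1}}{(\ell+1)!}\Bigr)\ \ (\ell\ge2),
\]
and let $\rho_\ell=y_\ell(\sqrt2)$, so that $\rho_0=0$. For $\ell\ge3$ put
\begin{equation}\label{eq:lambda}
\lambda_\ell=\int_0^{\sqrt2}\frac{2e^{2u-\sqrt2}}{\sqrt2+u}
\sum_{k=2}^{\ell-1}k\,y_k(u)\frac{(\sqrt2-u)^{\ell-1-k}}{(\ell-1-k)!}\,du,
\end{equation}
and set $\lambda_1=\lambda_2=0$. Since $\sum_{k\ge2}ky_k(u)=1-e^{-u}(1+u-u^2/2)$, we have
\[
\lambda:=\sum_\ell\lambda_\ell=\int_0^{\sqrt2}\frac{2e^u-2-2u+u^2}{\sqrt2+u}\,du\approx0.952 .
\]

The star sizes of the I-skeleton are produced by the following urn scheme. Start with $n$ isolated vertices. While their number $I$ is positive, make one of the following moves, with probability proportional to its weight:
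\begin{itemize}
\item turn two isolated vertices into a star with one leaf (weight $(I-1)/2$);
\item attach an isolated vertex to a given star with $\ell$ leaves (weight $r_\ell$).
\end{itemize}
Let $Y_\ell$ be the final number of stars with $\ell$ leaves. Let $Z_\ell\sim\Po(\lambda_\ell)$ be independent of each other and of $Y=(Y_\ell)$. Let $G_n^*$ be the disjoint union, over all $\ell\ge1$, of $\min\{Y_\ell,Z_\ell\}$ copies of $\mathcal H_\ell^-$ and $\max\{Y_\ell-Z_\ell,0\}$ copies of $\mathcal H_\ell$, all sampled independently.

Call a component of $G_N$ \emph{defective} if it contains a pair that was rejected while one of its ends was isolated.

\begin{thm}\label{thm:main}
There is a coupling under which, with probability $1-O(n^{-1/2}\log^2n)$, we have $G_N\cong G_n^*$ and the defective components are exactly the copies of the graphs $\mathcal H_\ell^-$.
\end{thm}

The defective components thus take the place of the exceptional family of \cite{LSY}.

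\begin{cor}\label{cor:defects}
W.h.p.\ $G_N$ has no isolated vertex. The number of defective components converges in distribution to $\Po(\lambda)$, and for each fixed $q$,
\[
\sum_{C\ \mathrm{defective}}|C|^q\xrightarrow{d}\sum_{\ell\ge3}(\ell+1)^qZ_\ell<\infty .
\]
The number of components isomorphic to $K_4$ minus an edge converges in distribution to $\Po(\lambda_3)$, where $\lambda_3\approx0.345$.
\end{cor}

Since $\mathcal H_3$ always equals $K_4$, the last statement shows that no decomposition into graphs $\mathcal H_\ell$ can have an exceptional family that is empty w.h.p.

We next describe the fluctuations. For a sequence $g=(g_\ell)_{\ell\ge0}$, define
\[
(\nabla g)_\ell=g_{\ell+1}-g_\ell-g_0,\qquad(\mathcal Ag)_\ell=r_\ell(\nabla g)_\ell .
\]
For each $K\ge1$, both operators are bounded in the norm $\|g\|_K=\sup_\ell K^{-\ell}|g_\ell|$. Given a sequence $f=(f_\ell)_{\ell\ge1}$ of at most exponential growth, put
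\begin{equation}\label{eq:f0}
f_0=\frac{\sum_{\ell\ge1}r_\ell\rho_\ell(f_{\ell+1}-f_\ell)}{\sum_{\ell\ge1}r_\ell\rho_\ell},
\qquad g(u)=e^{(\sqrt2-u)\mathcal A}f,
\end{equation}
and
\begin{equation}\label{eq:sigma}
\sigma^2(f)=\int_0^{\sqrt2}\sum_{\ell\ge0}r_\ell\,y_\ell(u)\,(\nabla g(u))_\ell^2\,du .
\end{equation}

\begin{thm}\label{thm:clt}
Let $\phi$ be a real graph parameter with $|\phi(D)|\le K^{|D|}$ for some constant $K$, and let $f_\ell=\E\phi(\mathcal H_\ell)$. Then, with $D$ ranging over the components of $G_N$,
\[
\frac1{\sqrt n}\Bigl(\sum_D\phi(D)-n\sum_{\ell\ge1}\rho_\ell f_\ell\Bigr)\xrightarrow{d}\mathcal N(0,\sigma_\phi^2),
\qquad
\sigma_\phi^2=\sigma^2(f)+\sum_{\ell\ge1}\rho_\ell\Var\phi(\mathcal H_\ell).
\]
The variance vanishes if and only if there is a constant $\alpha$ such that $\phi(\mathcal H_\ell)=\alpha(\ell+1)$ almost surely for all $\ell\ge1$.
\end{thm}

By the Cram\'er--Wold device, any finite collection of such parameters is jointly asymptotically normal. The theorem applies, with positive variance, to the number of edges, the number of copies of $K_j$ ($j\ge2$), and the number of components of any fixed order at least two.

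\begin{cor}\label{cor:components}
Let $\beta=\frac{1+\sqrt2}2e^{-\sqrt2}$. The number of components of $G_N$, centered at $\beta n$ and divided by $\sqrt n$, is asymptotically normal with mean zero and variance
\[
\frac{11+8\sqrt2}{4}e^{-2\sqrt2}-\beta\approx0.0362 .
\]
\end{cor}

Let $W_\ell$ be the number of components of $G_N$ of order $\ell+1$, and let $\Delta$ be the maximum degree of $G_N$. The largest component has order $\Delta+1$.

\begin{thm}\label{thm:large}
\begin{enumerate}[label=(\roman*)]
\item If $\ell=\ell(n)$ satisfies $n\rho_\ell\to\infty$, then $W_\ell=(1+o_{\Pr}(1))n\rho_\ell$.
\item If $L=L(n)\ge1$ satisfies $n\rho_L\le n^{1/3}$, then $(W_\ell)_{\ell\ge L}$ is within total variation distance $o(1)$ of a sequence of independent $\Po(n\rho_\ell)$ variables.
\item Uniformly in $L\ge2$,
\[
\Pr(\Delta<L)=\exp\bigl(-ne^{-\sqrt2}\,2^{L/2}/L!\bigr)+o(1).
\]
In particular, w.h.p.\ $\Delta$ takes one of two consecutive values asymptotic to $\log n/\log\log n$.
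\end{enumerate}
\end{thm}

\begin{thm}\label{thm:chromatic}
There are integers $k_n\sim2\sqrt{\log n/\log\log n}$ such that w.h.p.
\[
\chi(G_N)=\omega(G_N)\in\{k_n+1,k_n+2\}.
\]
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Give every pair of vertices an independent Poisson clock of rate $1/n$, and offer the pair at its first ring. The resulting order is uniform. Let $G(s)$ be the graph at time $s$, and let $\mathcal F_s$ be generated by all rings up to time $s$. Throughout, $n$ is large and
\[
\delta=n^{-1/2}\log n,\qquad T=8\log n .
\]
A component is \emph{non-trivial} if it has an edge. A vertex is \emph{universal} if it is adjacent to all other vertices of its component. A universal vertex lies in no induced $P_4$.

\begin{lemma}[{\cite[Proposition 4.1]{LSY}}]\label{lem:structure}
Throughout the process, two non-trivial components are never joined, and every component has a universal vertex. An edge from an isolated vertex $x$ to a vertex $y$ of a non-trivial component creates no induced $P_4$ if and only if $y$ is universal.
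\end{lemma}

\begin{proof}
An edge between non-trivial components extends at both ends to an induced $P_4$. There is never an induced $C_4$, since just before its last edge arrived its vertices would have induced a $P_4$. Graphs with no induced $P_4$ or $C_4$ are the trivially perfect graphs; they are perfect, and each of their components has a universal vertex \cite{Golumbic}. If $y$ is universal, it remains so when $xy$ is added, and any new induced $P_4$ would contain it. Otherwise, take a non-neighbor $z$ of $y$ and a universal vertex $w$ in its component. Then $xywz$ would be an induced path.
\end{proof}

We use two standard facts on martingales; see \cite{Freedman,vdG} for the first and \cite[Chapter VIII, \S3]{JS} for the second.

\begin{lemma}\label{lem:martingale}
Let $M$ and $M_n$ be square-integrable martingales on $[0,2]$ that start at zero.
\begin{enumerate}[label=(\roman*)]
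\item If the jumps of $M$ are at most $b$ in absolute value and $\langle M\rangle(2)\le v$, then $\Pr(\sup|M|\ge x)\le2\exp\bigl(-x^2/(2v+2bx/3)\bigr)$.
\item Suppose that $\langle M_n\rangle(2)\to\sigma^2$ in probability, and that the compensator at time $2$ of the sum of the absolute cubes of the jumps of $M_n$ tends to $0$ in probability. Then $M_n(2)\xrightarrow{d}\mathcal N(0,\sigma^2)$.
\end{enumerate}
\end{lemma}

The next lemma drives the comparison in Section~\ref{sec:transfer}.

\begin{lemma}\label{lem:entropy}
Let $X$ be a Markov jump process on a finite set, with rates $q(x,x')$ that allow at most $n$ successive jumps. Let $X'$ be a jump process with the same initial state. Suppose that, in its own filtration, $X'$ jumps to $x'$ with intensity $(1+\epsilon_s(x'))\,q(X'_{s-},x')$, where $0\le\epsilon_s(x')\le\epsilon$. Then the laws of the two paths on $[0,T]$ are within total variation distance $\epsilon\sqrt n/2$.
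\end{lemma}

\begin{proof}
By the likelihood formula for point processes \cite[Chapter VI]{Bremaud}, the relative entropy of the law of $X'$ with respect to that of $X$ is
\[
\E\int_0^T\sum_{x'}q(X'_s,x')\,\psi(\epsilon_s(x'))\,ds,
\qquad\psi(t)=(1+t)\log(1+t)-t .
\]
We have $\psi(t)\le t^2/2$ for $t\ge0$. Also, $\E\int_0^T\sum_{x'}q(X'_s,x')\,ds$ is at most the expected number of jumps of $X'$. So the relative entropy is at most $\epsilon^2n/2$, and Pinsker's inequality completes the proof.
\end{proof}

We also use the elementary fact that two sequences of independent Poisson variables, with means $(a_\ell)$ and $(b_\ell)$, are within total variation distance $\sum_\ell|a_\ell-b_\ell|$.

\section{The I-skeleton in intrinsic time}\label{sec:skeleton}

This section approximates the I-skeleton by a Poisson family of independently growing stars. We then derive its fluctuations and the integral that will count defective components.

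\subsection{A Poisson construction}

The I-skeleton adds an offered pair if both ends are isolated, or if one end is isolated and the other is universal in a non-trivial component. It ignores all other pairs. Its non-trivial components are therefore stars. A pair that it can add now could have been added at any earlier time, and so has not yet rung. Hence the I-skeleton is a Markov chain: two given isolated vertices are joined at rate $1/n$, and a given isolated vertex joins a given star with $\ell$ leaves at rate $r_\ell/n$.

Let $I$ be the number of isolated vertices, and define the \emph{intrinsic time} $u$ by $du=(I/n)\,ds$. In intrinsic time, stars are born at rate $(I-1)/2$, and each star with $\ell$ leaves gains a leaf at rate $r_\ell$. This continues until the time $U$ at which $I=0$. The jump chain is the urn scheme of Section~\ref{sec:results}. Let $X_\ell(u)$ be the number of stars with $\ell$ leaves, and put $X_0=I$. Thus $Y_\ell=X_\ell(U)$, with $Y_0=0$.

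Write $x\cdot g=\sum_{\ell\ge0}x_\ell g_\ell$. Before time $U$, a transition of type $\ell$ (a birth if $\ell=0$) occurs at rate
\[
R_\ell=r_\ell\bigl(X_\ell-\mathbf 1_{\{\ell=0\}}\bigr)
\]
and changes $X\cdot g$ by $(\nabla g)_\ell$. Direct calculation gives $\sum_{\ell\ge1}r_\ell y_\ell(u)=ue^{-u}$ and
\begin{equation}\label{eq:ode}
y_0'=-y_0-\sum_{\ell\ge1}r_\ell y_\ell,\qquad
y_\ell'=r_{\ell-1}y_{\ell-1}-r_\ell y_\ell\quad(\ell\ge1).
\end{equation}
Equivalently, $(y\cdot g)'=y\cdot\mathcal Ag$ for every fixed $g$ of at most exponential growth.

Let $S(t)$ be the pure birth chain with $S(0)=1$ that jumps from $\ell$ to $\ell+1$ at rate $r_\ell$. Its jumps can be taken among the points of a Poisson process of rate $2$. Hence $S(2)$ is stochastically at most $1+\xi$, where $\xi\sim\Po(4)$. For $\ell\ge1$ we have
\begin{equation}\label{eq:duhamel}
y_\ell(u)=\int_0^u\frac{y_0(v)}2\,\Pr(S(u-v)=\ell)\,dv,
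\end{equation}
because both sides vanish at $0$ and solve the second set of equations in \eqref{eq:ode}.

Take a Poisson process of triples $(v,z,S)$, with $v,z\ge0$, whose intensity is $dv\,dz$ times the law of $S$. Examine the triples in increasing order of $v$, and \emph{select} a triple if $v<U$ and $z\le(I(v-)-1)/2$. A selected triple represents a star born at time $v$ that has $S(u-v)$ leaves at time $u\in[v,U]$. This constructs the I-skeleton in intrinsic time.

\begin{lemma}\label{lem:regular}
There is a constant $c$ such that the following event $\mathcal R$ has probability $1-O(1/n)$:
\begin{enumerate}[label=(\roman*)]
\item $|U-\sqrt2|\le c\delta$ and $\sup_{u\le U}|I(u)-ny_0(u)|\le cn\delta$;
\item every star has at most $\log n$ vertices;
\item no isolated vertex remains at real time $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\sum_{\ell\ge1}X_\ell$. The vector $(I,X_1,Q)$ has bounded jumps and total jump rate at most $n$. Its drift is
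\[
\bigl(-(I-1)-X_1-Q,\ (I-1)/2-2X_1,\ (I-1)/2\bigr).
\]
Up to an additive $O(1)$, this is the linear system that $n(y_0,y_1,\sum_{\ell\ge1}y_\ell)$ solves by \eqref{eq:ode}. By Lemma~\ref{lem:martingale}(i), the three martingale parts are at most $n\delta$ in absolute value on $[0,U\wedge2]$, except with probability $e^{-\Omega(\log^2n)}$. Gronwall's inequality then shows that the vector is within $O(n\delta)$ of this solution on $[0,U\wedge2]$. Since $I\ge0$ and $y_0(2)<0$, it follows that $U<2$. Since $I(U)=0$ and $|y_0(u)|\asymp|\sqrt2-u|$ on $[0,2]$, we obtain (i).

The expected number of triples with $v\le2$, $z\le n$ and $S(2)>\log n-1$ is at most $2n\Pr(\xi>\log n-2)=O(1/n)$. This gives (ii).

In real time, a given isolated vertex loses its isolation at rate $(I-1+X_1+Q)/n$. On the event just described, this rate is $e^{-u}(1+u-u^2/2)+O(\delta)$. The main term decreases on $[0,\sqrt2]$ to $\sqrt2e^{-\sqrt2}>1/3$, so the rate exceeds $1/4$. The probability that a given vertex stays isolated until $T$ while its rate exceeds $1/4$ is at most $e^{-T/4}=n^{-2}$. A union bound gives (iii).
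\end{proof}

Call a triple a \emph{reference triple} if $v\le\sqrt2$ and $z\le ny_0(v)/2$. Let $P_\ell$ count the reference triples with $S(\sqrt2-v)=\ell$. By \eqref{eq:duhamel}, the $P_\ell$ are independent $\Po(n\rho_\ell)$ variables.

For $1\le k\le\ell$, let $X_{k,\ell}(u)$ be the number of stars with $k$ leaves at time $u$ and $\ell$ leaves at time $U$. Let $y_{k,\ell}(u)$ be $y_k(u)$ times the probability that the birth chain moves from $k$ to $\ell$ in time $\sqrt2-u$.

\begin{lemma}\label{lem:sandwich}
There are a constant $B$ and non-negative integer random variables $D_L$, with $\E D_L\le n\delta B^L\rho_L$, such that on $\mathcal R$
\begin{equation}\label{eq:tail}
\sum_{\ell\ge L}|Y_\ell-P_\ell|\le2D_L\qquad(L\ge1).
\end{equation}
Moreover, for each fixed $K\ge1$, uniformly in $u\le\sqrt2-c\delta$,
\begin{align}
\E\Bigl[\mathbf 1_{\mathcal R}\sum_{\ell\ge1}K^\ell|Y_\ell-n\rho_\ell|\Bigr]&=O(n\delta),\label{eq:lln}\\
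\E\Bigl[\mathbf 1_{\mathcal R}\sum_{1\le k\le\ell}K^\ell|X_{k,\ell}(u)-ny_{k,\ell}(u)|\Bigr]&=O(n\delta).\label{eq:lln2}
\end{align}
\end{lemma}

\begin{proof}
On $\mathcal R$, all selected and reference triples satisfy $v\le\sqrt2+c\delta$ and $z\le n$. Fix a large constant $c'$. Call a triple in this range \emph{unstable} if $|z-ny_0(v)/2|\le c'n\delta$, or if $S$ jumps within distance $c\delta$ of $\sqrt2-v$.

Work on $\mathcal R$. For $|v-\sqrt2|\le c\delta$ we have $y_0(v)=O(\delta)$, so every selected or reference triple with such a $v$ is unstable. Together with Lemma~\ref{lem:regular}(i), this shows that a triple which is not unstable is selected if and only if it is a reference triple. In that case $S(U-v)=S(\sqrt2-v)$.

For every non-decreasing $h\ge0$,
\begin{equation}\label{eq:unstable}
\E\sum_{\text{unstable triples}}h(S(2))=O(n\delta)\,\E h(2+\xi).
\end{equation}
Indeed, the first kind of instability confines $(v,z)$ to a region of area $O(n\delta)$. The second requires a point of the dominating rate-$2$ process in a window of length $2c\delta$. The expected number of such points is $O(\delta)$, and conditioning on one of them adds one point to that process.

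Let $D_L$ count the unstable triples with $S(2)\ge L$. Then \eqref{eq:tail} holds. The bound on $\E D_L$ follows from \eqref{eq:unstable}, since $\Pr(\xi\ge j)\le4^j/j!$ and $\rho_L=\Omega(1/L!)$.

The analogue of $X_{k,\ell}(u)$ for reference triples is Poisson with mean $ny_{k,\ell}(u)\le n\rho_\ell$. Its mean absolute deviation, like that of $P_\ell$, is at most $\sqrt{n\rho_\ell}$, and $\sum_\ell\ell K^\ell\sqrt{\rho_\ell}<\infty$. In passing from reference triples to selected ones, each unstable triple changes either weighted sum by at most $2K^{S(2)}$. So \eqref{eq:lln} and \eqref{eq:lln2} follow from \eqref{eq:unstable}.
\end{proof}

\subsection{Fluctuations of the star counts}

\begin{pro}\label{pro:clt}
If $(f_\ell)_{\ell\ge1}$ has at most exponential growth, then
\[
(Y\cdot f-n\,\rho\cdot f)/\sqrt n\xrightarrow{d}\mathcal N(0,\sigma^2(f)).
\]
Moreover, $\sigma^2(f)=0$ if and only if $f_\ell$ is proportional to $\ell+1$.
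\end{pro}

\begin{proof}
Define $f_0$ and $g$ by \eqref{eq:f0}, and choose $K\ge1$ with $\|f\|_K<\infty$. The function $g$ is smooth on $[0,2]$ in this norm, and $g'=-\mathcal Ag$. By \eqref{eq:ode}, $y(u)\cdot g(u)$ is constant, so $g_0(0)=\rho\cdot f$. The choice of $f_0$ ensures that
\begin{equation}\label{eq:orthogonal}
\rho\cdot\mathcal Af=0 .
\end{equation}
Before $U$, the drift of $X(u)\cdot g(u)$ is $X\cdot g'+\sum_\ell R_\ell(\nabla g)_\ell=-\frac12(\nabla g)_0$. Therefore
\[
M(u)=X(u\wedge U)\cdot g(u\wedge U)-n\,\rho\cdot f+\frac12\int_0^{u\wedge U}(\nabla g(v))_0\,dv
\]
is a martingale on $[0,2]$ with $M(0)=0$, and
\[
\langle M\rangle(2)=\int_0^{U\wedge2}\sum_{\ell\ge0}R_\ell(u)\,(\nabla g(u))_\ell^2\,du .
\]
Here $(\nabla g(u))_\ell=O(K^\ell)$. Stars only grow, so \eqref{eq:lln} gives
\begin{equation}\label{eq:crude}
\sup_{u\le U}\sum_{\ell\ge0}K^{3\ell}X_\ell(u)\le n+\sum_{\ell\ge1}K^{3\ell}Y_\ell=O_{\Pr}(n).
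\end{equation}
For $u\le\sqrt2-c\delta$, apply \eqref{eq:lln2} with $K^2$, summed over final sizes, together with Lemma~\ref{lem:regular}(i). On the remaining interval, of length $O(\delta)$, apply \eqref{eq:crude}. This gives $\langle M\rangle(2)/n\to\sigma^2(f)$ in probability. By \eqref{eq:crude}, the compensator of the absolute cubes of the jumps of $M/\sqrt n$ is $O_{\Pr}(n^{-1/2})$. Lemma~\ref{lem:martingale}(ii) now yields $M(2)/\sqrt n\xrightarrow{d}\mathcal N(0,\sigma^2(f))$.

On $\mathcal R$ we have $M(2)=Y\cdot g(U)-n\,\rho\cdot f+O(1)$ and
\[
\|g(U)-f+(U-\sqrt2)\mathcal Af\|_K=O(\delta^2).
\]
By \eqref{eq:orthogonal} and \eqref{eq:lln}, $Y\cdot\mathcal Af=(Y-n\rho)\cdot\mathcal Af=O_{\Pr}(n\delta)$. Hence $Y\cdot g(U)=Y\cdot f+O_{\Pr}(n\delta^2)$. Since $n\delta^2=\log^2n$, the limit theorem follows.

Every $y_\ell$ is positive on $(0,\sqrt2)$. So $\sigma^2(f)=0$ forces $\nabla g(u)=0$ on this interval. By continuity $\nabla f=0$, that is, $f_\ell=(\ell+1)f_0$. Conversely, if $f_\ell=\alpha(\ell+1)$ for $\ell\ge1$, then $f_0=\alpha$, $g\equiv f$ and $\nabla g\equiv0$.
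\end{proof}

\subsection{The intensity of defects}

The \emph{partition history} of a graph process records the partition of the vertex set into components at every real time $s\le T$. For a non-trivial component $C$ at time $T$, let $C_s$ be the non-trivial component at time $s$ from which it grew, or the empty set if there is none. Let $b(j)=j-1$ for $j\ge3$ and $b(j)=0$ otherwise; this is the number of non-universal vertices in a star of order $j$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_\ell=\frac1n\sum_{|C|=\ell+1}\int_0^Tb(|C_s|)\,(|C|-|C_s|)\,ds .
\end{equation}
This depends only on the partition history.

\begin{lemma}\label{lem:intensity}
For the I-skeleton, $\E\bigl[\mathbf 1_{\mathcal R}\sum_\ell|\Lambda_\ell-\lambda_\ell|\bigr]=O(\delta\log n)$.
\end{lemma}

\begin{proof}
Write $t=\sqrt2-u$, and put
\[
V_\ell(u)=\sum_{2\le k<\ell}k(\ell-k)X_{k,\ell}(u),\qquad
\nu_\ell(u)=\sum_{2\le k<\ell}k(\ell-k)y_{k,\ell}(u).
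\]
Since $ds/n=du/I$, on $\mathcal R$ we have $\Lambda_\ell=\int_0^UV_\ell/I\,du$. For $k\ge2$,
\[
y_{k,\ell}(u)=y_k(u)\,e^{-t}\frac{t^{\ell-k}}{(\ell-k)!},
\qquad\text{and}\qquad
\frac t{y_0(u)}=\frac{2e^u}{\sqrt2+u}.
\]
So \eqref{eq:lambda} says that $\lambda_\ell=\int_0^{\sqrt2}\nu_\ell/y_0\,du$. Also $\sum_\ell\nu_\ell=t\sum_{k\ge2}ky_k\le t$.

Choose a constant $c_1\ge c$ such that $I(u)\ge ny_0(u)/2$ on $\mathcal R$ whenever $t\ge c_1\delta$. For these $u$,
\[
\Bigl|\frac{V_\ell}I-\frac{\nu_\ell}{y_0}\Bigr|
\le\frac{2|V_\ell-n\nu_\ell|}{ny_0}+\frac{2c\delta\,\nu_\ell}{y_0^2}.
\]
By \eqref{eq:lln2} and $y_0\asymp t$, the sum over $\ell$ has expectation $O(\delta/t)$ on $\mathcal R$. Its integral over $t\ge c_1\delta$ is $O(\delta\log n)$.

The remaining parts of the two integrals are over intervals of length $O(\delta)$. There $\sum_\ell\nu_\ell/y_0=O(1)$. Also $\sum_\ell V_\ell\le I\log n$ on $\mathcal R$, because the existing stars can gain at most $I$ further leaves in total. These parts therefore contribute $O(\delta\log n)$.
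\end{proof}

\section{Passing to the original process}\label{sec:transfer}

We interpolate between the I-skeleton and $G(s)$ by a third process. It agrees with $G(s)$ in all relevant respects under the common clocks, and it is close to the I-skeleton in law.

\subsection{The triangle process}

\begin{definition}\label{def:triangle}
The \emph{triangle process} $\widetilde G(s)$ starts from the empty graph. At every ring of a non-edge $xy$, first or not, it adds $xy$ if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item both ends are isolated;
\item one end is isolated and the other is universal in a non-trivial component;
\item $x$ and $y$ are the ends of a component that is a path on three vertices.
\end{enumerate}
\end{definition}

Every non-trivial component of $\widetilde G(s)$ is a star, possibly with one extra edge. It has exactly one universal vertex unless it is $K_2$ or $K_3$.

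Let $\mathcal S$ be the event that, for every set $A$ of at most five vertices, the pairs inside $A$ ring at most $|A|$ times in total during $[0,T]$. By a union bound,
\begin{equation}\label{eq:sparse}
\Pr(\mathcal S^c)\le\sum_{j=2}^5n^j\Bigl(\binom j2\frac Tn\Bigr)^{j+1}=O(T^6/n)=O(\delta).
\end{equation}

\begin{lemma}\label{lem:coupling}
On $\mathcal S$, for every $s\le T$, the graphs $\widetilde G(s)$ and $G(s)$ have the same partition into components and the same universal vertices.
\end{lemma}

\begin{proof}
We prove by induction over the rings that $\widetilde G\subseteq G$, that the partitions agree, and that the graphs agree on components of order at most three. These properties imply that the universal vertices agree. Indeed, a component of $G$ of order at least four has only one universal vertex, since otherwise four of its vertices would span five edges, contrary to $\mathcal S$.

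Suppose that $\widetilde G$ adds $xy$. By the induction hypothesis and Lemma~\ref{lem:structure}, $xy$ is a non-edge of $G$ whose addition creates no induced $P_4$. So $G$ also adds it, provided that this is its first ring. In case (a), an earlier ring would have been accepted by $\widetilde G$. In case (c), an earlier ring would give four rings on three vertices. In case (b), let $x$ be the isolated end. An earlier ring can have been ignored only if $y$ was then non-universal. In that case $y$ has since become universal through rule (c). The triangle containing $y$ and the two rings of $xy$ then give five rings on four vertices. Thus, on $\mathcal S$, the ring is always the first.

Conversely, suppose that $G$ adds $xy$. By Lemma~\ref{lem:structure}, either one of (a)--(c) applies, so that $\widetilde G$ adds it too, or $xy$ lies inside a component of order at least four. Both possibilities preserve the induction hypothesis.
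\end{proof}

\begin{lemma}\label{lem:histories}
The partition histories of the triangle process and of the I-skeleton are within total variation distance $T/\sqrt n=8\delta$.
\end{lemma}

\begin{proof}
The partition of the I-skeleton is a Markov chain with at most $n$ jumps. The partition of $\widetilde G$ has the same rates, with one exception: a block of size three that has become a triangle receives each isolated vertex at rate $3/n$ rather than $1/n$.

We may generate the triangles as follows. Give every three-element set $A$ an independent exponential variable $\theta_A$ of rate $1/n$. If $A$ becomes a block at time $a_A$, it is a triangle from time $a_A+\theta_A$ on, for as long as it remains a block. Given these variables, the likelihood of a partition history up to time $s$ is a product of factors, each depending on at most one $\theta_A$. If $A$ is still a block at time $s$, its factor is
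\[
\exp\Bigl(-\frac2n\int_{(a_A+\theta_A)\wedge s}^sI(s')\,ds'\Bigr).
\]
This is at most $1$, and it equals $1$ when $\theta_A\ge s-a_A$. Let $\pi_A(s)$ be the conditional probability that $A$ is a triangle, given the partition history up to $s$. By Bayes' rule,
\[
\pi_A(s)\le1-e^{-(s-a_A)/n}\le T/n .
\]
Intensities in a smaller filtration are obtained by taking conditional expectations \cite[Chapter II]{Bremaud}. So, in the filtration of the partition, a given isolated vertex joins $A$ with intensity $(1+2\pi_A(s))/n$. All other intensities are those of the I-skeleton. Now apply Lemma~\ref{lem:entropy} with $\epsilon=2T/n$.
\end{proof}

\subsection{The Poisson law of the defects}

Call a ring of $xy$ at a time $s\le T$ a \emph{defect} if, in $\widetilde G(s-)$, one end is isolated and the other is non-universal, and if moreover $x$ and $y$ lie in the same component of $\widetilde G(T)$. Let $\widetilde Y_\ell$ be the number of components of $\widetilde G(T)$ of order $\ell+1$. Let $\widetilde Z_\ell$ be the total number of defects in these components.

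\begin{pro}\label{pro:poisson}
With probability $1-O(\delta)$, the graph $\widetilde G(T)$ has no isolated vertex. Moreover,
\[
\dtv\bigl((\widetilde Y,\widetilde Z),(Y,Z)\bigr)=O(\delta\log n).
\]
\end{pro}

\begin{proof}
By Lemmas~\ref{lem:regular} and~\ref{lem:histories}, $\dtv(\widetilde Y,Y)=O(\delta)$. By the same lemmas, with probability $1-O(\delta)$ the graph $\widetilde G(T)$ has no isolated vertex and no component of order more than $\log n$.

Realize the clocks using two independent families of rate-$1/n$ Poisson processes. A pair uses the first family while Definition~\ref{def:triangle} allows it to be added, and the second family otherwise. The choice is predictable, so the resulting clocks have the correct joint law. The trajectory of $\widetilde G$ depends only on the first family. Defects are points of the second family in a region determined by this trajectory.

Given the trajectory, the $\widetilde Z_\ell$ are therefore independent Poisson variables. Their means $\widetilde\Lambda_\ell$ are given by \eqref{eq:Lambda}, with $b(|C_s|)$ replaced by the actual number of non-universal vertices of $C_s$. Here we use that, once $C_s$ is non-empty, all vertices of $C\setminus C_s$ are isolated at time $s$.

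This replacement matters only while $C_s$ is a triangle, when it changes $2$ to $0$. With $\Lambda_\ell$ computed from the partition history of $\widetilde G$, we obtain
\[
\sum_\ell|\widetilde\Lambda_\ell-\Lambda_\ell|\le\frac{2T}n\sum_{C\text{ containing a triangle}}|C| .
\]
Triangles are created at total rate at most $1$, so their expected number at time $T$ is at most $T$. Consequently
\[
\E\min\Bigl\{1,\sum_\ell|\widetilde\Lambda_\ell-\Lambda_\ell|\Bigr\}=O(\delta)+O(T^2\log n/n)=O(\delta).
\]
The quantity $\min\{1,\sum_\ell|\Lambda_\ell-\lambda_\ell|\}$ is a bounded function of the partition history. By Lemmas~\ref{lem:regular}, \ref{lem:intensity} and~\ref{lem:histories}, its expectation is $O(\delta\log n)$. Taking $Z$ independent of $\widetilde Y$, we conclude that
\[
\dtv\bigl((\widetilde Y,\widetilde Z),(\widetilde Y,Z)\bigr)
\le\E\min\Bigl\{1,\sum_\ell|\widetilde\Lambda_\ell-\lambda_\ell|\Bigr\}=O(\delta\log n).
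\]
Together with $\dtv(\widetilde Y,Y)=O(\delta)$, this proves the proposition.
\end{proof}

\section{The terminal graph}\label{sec:terminal}

We first determine how the components present at time $T$ are completed, which proves Theorem~\ref{thm:main}. The other results are then derived in the model $G_n^*$.

\subsection{Completing the components}

Let $\mathcal T\in\mathcal F_T$ be the event that $\mathcal S$ holds and $\widetilde G(T)$ has no isolated vertex.

\begin{lemma}\label{lem:completion}
On $\mathcal T$, the graphs $G_N$ and $\widetilde G(T)$ have the same partition into components. Each component contains at most one defect, and it contains one exactly when it is defective. Given $\mathcal F_T$, the components of $G_N$ are independent. A component of order $\ell+1$ has the law of $\mathcal H_\ell^-$ if it is defective, and the law of $\mathcal H_\ell$ otherwise.
\end{lemma}

\begin{proof}
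By Lemmas~\ref{lem:coupling} and~\ref{lem:structure}, the partition does not change after time $T$. Fix a component $C$ of $G(T)$ and a universal vertex $w$ in it. The pairs inside $C\setminus\{w\}$ have rung at most once in total. Indeed, two such rings, together with the edges from $w$ to their ends, would violate $\mathcal S$.

The pair of a defect has been offered while one of its ends was isolated, and has not been accepted. It is therefore never an edge of $G$, and so it avoids $w$. Hence $C$ contains at most one defect, and it is defective if it contains one.

Conversely, suppose that a pair $xy$ in $C$ was rejected at a time $s\le T$. Then $xy$ is the only pair in $C\setminus\{w\}$ that has rung by time $T$, so $G(T)[C]$ is a star with center $w$. If $x$ and $y$ had been in the same component at time $s$, that component would have been a star with center $w$, and $xy$ would have been accepted. They were not both isolated, and they were not in distinct non-trivial components, since these never merge. So one was isolated and the other non-universal, and the ring is a defect. As no vertex is isolated after time $T$, every defective component contains a defect.

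Given $\mathcal F_T$, the pairs not yet offered in the different components arrive in independent uniform orders. The vertex $w$ lies in no induced $P_4$, so $C\setminus\{w\}$ runs its own induced-$P_4$-free process. There are three cases.
\begin{itemize}
\item If no pair in $C\setminus\{w\}$ has rung, the outcome is $\mathcal G_\ell$.
\item If one pair has rung and was accepted, the outcome is $\mathcal G_\ell$ conditioned on its first offered pair. By symmetry, this conditioning does not affect the law of the isomorphism type.
\item If one pair has rung and was rejected, the outcome is $\mathcal G_\ell^-$.
\end{itemize}
The third case occurs exactly when $C$ is defective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:sparse} and Proposition~\ref{pro:poisson}, $\Pr(\mathcal T^c)=O(\delta)$. By Lemma~\ref{lem:completion}, on $\mathcal T$ the graph $G_N$, with its defective components marked, is generated from $(\widetilde Y,\widetilde Z)$ by the same random rule that generates $G_n^*$ from $(Y,Z)$. The total variation distance between the two marked graphs is thus at most
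\[
\Pr(\mathcal T^c)+\dtv\bigl((\widetilde Y,\widetilde Z),(Y,Z)\bigr)=O(\delta\log n).
\]
A maximal coupling has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:defects}]
The law of $Z$ does not depend on $n$, and almost surely only finitely many $Z_\ell$ are non-zero, because $\lambda<\infty$. For each fixed $\ell$, \eqref{eq:lln} gives $Y_\ell\to\infty$ in probability. So w.h.p.\ $\min\{Y_\ell,Z_\ell\}=Z_\ell$ for all $\ell$. The claims follow from Theorem~\ref{thm:main}, since $\mathcal H_3=K_4$ and $\mathcal H_3^-$ is $K_4$ minus an edge.
\end{proof}

\subsection{Additive parameters and large components}

Let $G_n^\circ$ be the disjoint union of $Y_\ell$ independent copies of $\mathcal H_\ell$, over all $\ell\ge1$. We can obtain $G_n^*$ from $G_n^\circ$ by resampling components of total order at most $\sum_\ell(\ell+1)Z_\ell=O_{\Pr}(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
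The resampling changes $\sum_D\phi(D)$ by $O_{\Pr}(1)$. By Theorem~\ref{thm:main}, we may therefore work with $G_n^\circ$. Given $Y$, the difference $\sum_D\phi(D)-Y\cdot f$ is a sum of independent centered variables. By \eqref{eq:lln}, their variances sum to $n\tau^2+o_{\Pr}(n)$, where $\tau^2=\sum_\ell\rho_\ell\Var\phi(\mathcal H_\ell)$, and their absolute third moments sum to $O_{\Pr}(n)$.

By Lyapunov's theorem, the conditional characteristic function of this difference divided by $\sqrt n$ converges in probability to that of $\mathcal N(0,\tau^2)$. Since $Y\cdot f$ is a function of $Y$, Proposition~\ref{pro:clt} gives the normal limit with variance $\sigma^2(f)+\tau^2$. The criterion for zero variance follows from the same proposition and the positivity of $\rho_\ell$ for $\ell\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Take $\phi\equiv1$. Then $f_0=0$ and $\rho\cdot f=\beta$. As a function of $t=\sqrt2-u$, the sequence $h=\nabla g$ solves
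\[
h_\ell'=r_{\ell+1}h_{\ell+1}-r_\ell h_\ell-h_0/2,\qquad h(0)=(1,0,0,\ldots).
\]
The solution is
\[
h_0=\frac{2-t^2}2e^{-t},\qquad h_1=-\frac t2e^{-t},\qquad h_\ell=-\frac{t(2+t)}4e^{-t}\quad(\ell\ge2).
\]
Since $\sum_{\ell\ge2}y_\ell=u^2e^{-u}/2$, formula \eqref{eq:sigma} becomes
\[
\int_0^{\sqrt2}e^{-u-2t}\Bigl(\frac{(2-u^2)(2-t^2)^2}{16}+\frac{u(2-u)t^2}8+\frac{u^2t^2(2+t)^2}{32}\Bigr)du .
\]
Integration by parts gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:main}, we may replace $W_\ell$ by $Y_\ell$. If $n\rho_\ell\ge1$, then $\ell=O(\log n/\log\log n)$, so $B^\ell=n^{o(1)}$. Lemma~\ref{lem:sandwich} then gives $Y_\ell=P_\ell+o_{\Pr}(n\rho_\ell)$, which proves (i).

Let $L_0$ be the least $L\ge1$ with $n\rho_L\le n^{1/3}$. Since $\rho_{\ell+1}/\rho_\ell\asymp1/\ell$, we have $n\rho_{L_0}=n^{1/3-o(1)}$. Also $\E D_{L_0}\le n^{-1/6+o(1)}$. By \eqref{eq:tail}, w.h.p.\ $Y_\ell=P_\ell$ for all $\ell\ge L_0$. This proves (ii).

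For $L\ge2$, the sum $a_L=n\sum_{\ell\ge L}\rho_\ell$ telescopes to $ne^{-\sqrt2}2^{L/2}/L!$. So the formula in (iii) follows from (ii) when $L\ge L_0$. For $L<L_0$, both sides are $o(1)$ by monotonicity. Finally, take the largest $L$ with $a_L\ge(\log n)^{1/4}$. Then $L\sim\log n/\log\log n$ and $a_{L+2}\le(\log n)^{1/4}\sqrt2/(L+2)\to0$. Hence w.h.p.\ $\Delta\in\{L,L+1\}$.
\end{proof}

\subsection{The chromatic number}

Let $q_k=\Pr(\mathcal G_k=K_k)$. Call an ordering of the edges of $K_k$ \emph{good} if no initial segment forms a graph with an induced $P_4$. Then $q_k$ is the proportion of good orderings. The restriction of a good ordering to a vertex subset is good, so $q_k$ is non-increasing.

The next proof uses the classical correspondence between threshold graphs and shifted shapes; see \cite{MR}.

\begin{lemma}\label{lem:threshold}
We have $\log q_k=-\frac12k^2\log k+O(k^2)$.
\end{lemma}

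\begin{proof}
Let $m=\binom k2$. Since $m!=k^{2m}e^{O(k^2)}$, we must show that the number of good orderings is $k^me^{O(k^2)}$. For the lower bound, insert all edges at the first vertex in any order, then all remaining edges at the second vertex, and so on. This gives $\prod_{j<k}j!=k^me^{O(k^2)}$ good orderings.

For the upper bound, let $H_0,\ldots,H_m$ be the initial segments of a good ordering. They have no induced $C_4$, as in Lemma~\ref{lem:structure}. They have no induced $2K_2$, since the next edge on its four vertices would create an induced $P_4$. So they are threshold graphs: writing $d$ for degrees and $\Gamma$ for neighborhoods,
\begin{equation}\label{eq:nested}
d(x)\ge d(y)\quad\Longrightarrow\quad\Gamma(y)\setminus\{x\}\subseteq\Gamma(x)\setminus\{y\}.
\end{equation}
In particular, vertices of equal degree are twins.

In a threshold graph $H$, let $s(x)$ be the number of vertices with the same degree as $x$, and put $\mu(xy)=\min\{s(x),s(y)\}$. Call a non-edge $xy$ \emph{addable} if $H+xy$ is a threshold graph. In that case, \eqref{eq:nested} applied to $H+xy$ shows that $y$ has maximum degree in $H$ among the non-neighbors of $x$. So, for fixed $x$, all such $y$ have the same degree, and
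\[
\sum_{xy\text{ addable}}\frac1{\mu(xy)}\le\sum_x\ \sum_{y:\,xy\text{ addable}}\frac1{s(y)}\le k .
\]
Let $\mu_t$ be the value of $\mu$ in $H_{t-1}$ for the $t$-th edge. Iterating the last inequality gives
\[
\sum_{\text{good orderings}}\ \prod_{t=1}^m\frac1{k\mu_t}\le1 .
\]
It therefore suffices to prove that $\sum_t\log\mu_t=O(k^2)$ for every good ordering.

Number the vertices of a threshold graph $H$ in non-increasing order of degree. Its edges then form a set $J(H)$ of \emph{cells} $(i,j)$ with $1\le i<j\le k$. By \eqref{eq:nested}, this set does not depend on how ties are broken, and it is closed under passing to a cell with smaller coordinates.

At step $t$, break ties in $H_{t-1}$ so that the ends $i<j$ of the new edge come first in their degree classes (first and second if the classes coincide). This numbering is also valid for $H_t$. Hence $J(H_t)=J(H_{t-1})\cup\{(i,j)\}$.

We claim that, for $1\le p\le\mu_t-2$, each of $(i-p,j+p)$ and $(i+p,j-p)$ that is a cell already lies in $J(H_{t-1})$. In $H_{t-1}$, the vertex $j+p$ is a twin of $j$, and $i+p$ is a twin of $i$. If $(i-p,j+p)$ is a cell, then $(i-1,j)$ is present. Hence so are $(i-1,j+p)$ and $(i-p,j+p)$. If $(i+p,j-p)$ is a cell, then $(i,j-1)$ is present. Hence so are $(i+p,j-1)$ and $(i+p,j-p)$. This proves the claim.

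Fix $1\le r\le k$, and consider the cells added at steps with $\mu_t\ge r+1$. If two of them have the same sum $i+j$, their first coordinates differ by at least $r$. Otherwise, by the claim, the later cell would have been present before the earlier one. There are fewer than $2k$ values of $i+j$, each accounting for at most $k/r+1\le2k/r$ such cells. Therefore
\[
\sum_t\log\mu_t=\sum_{r\ge1}|\{t:\mu_t\ge r+1\}|\log\Bigl(1+\frac1r\Bigr)\le4k^2\sum_{r\ge1}\frac1{r^2}=O(k^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
The graph $G_N$ is perfect, so $\chi(G_N)=\omega(G_N)$. Let $k_n$ be the largest $k$ with $n\rho_kq_k\ge(\log n)^{1/4}$. Lemma~\ref{lem:threshold} and $\log\rho_k=-O(k\log k)$ give $k_n\sim2\sqrt{\log n/\log\log n}$. The resampling that turns $G_n^\circ$ into $G_n^*$ involves only $O_{\Pr}(1)$ vertices, and $k_n\to\infty$. By Theorem~\ref{thm:main}, it is enough to treat $G_n^\circ$.

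Given $Y$, the number of components of $G_n^\circ$ isomorphic to $K_{k_n+1}$ is binomial with parameters $Y_{k_n}$ and $q_{k_n}$. By Theorem~\ref{thm:large}(i), its conditional mean tends to infinity in probability. So w.h.p.\ $\omega(G_n^\circ)\ge k_n+1$.

Now let $k=k_n+2$. Since $q_k\le q_{k-1}$ and $\rho_k/\rho_{k-1}=O(1/k)$, the maximality of $k_n$ gives
\[
n\rho_kq_k=O\bigl((\log n)^{1/4}/k\bigr)=o(1).
\]
A given $k$-set can be a clique of $\mathcal G_\ell$ only if its pairs are offered in a good order. Hence
\[
\Pr\bigl(\omega(G_n^\circ)\ge k+1\mid Y\bigr)\le q_k\sum_\ell\binom\ell kY_\ell
=q_k\Bigl(n\sum_\ell\binom\ell k\rho_\ell+O_{\Pr}(n\delta)\Bigr),
\]
where we used $\binom\ell k\le2^\ell$ and \eqref{eq:lln}. From $\rho_\ell\le e^{-\sqrt2}2^{\ell/2}/\ell!$ we get $\sum_\ell\binom\ell k\rho_\ell\le2^{k/2}/k!=O(\rho_k)$. Also $\delta=o(\rho_k)$, because $\rho_k=n^{-o(1)}$. The conditional probability is thus $O_{\Pr}(n\rho_kq_k)=o_{\Pr}(1)$. So w.h.p.\ $\omega(G_n^\circ)\le k_n+2$.
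\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson}
C.~W. Anderson, Extreme value theory for a class of discrete distributions with applications to some stochastic processes, \emph{J. Appl. Probab.} 7 (1970), 99--113.

\bibitem{Bohman}
T.~Bohman, The triangle-free process, \emph{Adv. Math.} 221 (2009), 1653--1677.

\bibitem{BK}
T.~Bohman and P.~Keevash, The early evolution of the $H$-free process, \emph{Invent. Math.} 181 (2010), 291--336.

\bibitem{Bremaud}
P.~Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics}, Springer, 1981.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{ESW}
P.~Erd\H{o}s, S.~Suen and P.~Winkler, On the size of a random maximal graph, \emph{Random Structures Algorithms} 6 (1995), 309--318.

\bibitem{Freedman}
D.~A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

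\bibitem{Golumbic}
M.~C. Golumbic, Trivially perfect graphs, \emph{Discrete Math.} 24 (1978), 105--107.

\bibitem{JS}
J.~Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KKMS}
N.~Kam\v{c}ev, M.~Krivelevich, N.~Morrison and B.~Sudakov, The K\H{o}nig graph process, \emph{Random Structures Algorithms} 57 (2020), 1272--1302.

\bibitem{Kurtz}
T.~G. Kurtz, Limit theorems for sequences of jump Markov processes approximating ordinary differential processes, \emph{J. Appl. Probab.} 8 (1971), 344--356.

\bibitem{LSY}
H.~Lou, X.~Song and G.~Yan, The induced-$P_4$-free process, arXiv:2608.18648 (2026).

\bibitem{MR}
R.~Merris and T.~Roby, The lattice of threshold graphs, \emph{J. Inequal. Pure Appl. Math.} 6 (2005), Article 2.

\bibitem{RW}
A.~Ruci\'nski and N.~C. Wormald, Random graph processes with degree restrictions, \emph{Combin. Probab. Comput.} 1 (1992), 169--180.

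\bibitem{Seierstad}
T.~G. Seierstad, A central limit theorem via differential equations, \emph{Ann. Appl. Probab.} 19 (2009), 661--675.

\bibitem{vdG}
S.~van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \emph{Ann. Statist.} 23 (1995), 1779--1801.

\bibitem{Wormald}
N.~C. Wormald, Differential equations for random processes and random graphs, \emph{Ann. Appl. Probab.} 5 (1995), 1217--1235.

\end{thebibliography}

\end{document}
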